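\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{mathtools}

\newcommand{\p}{\partial}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\irm}{\mathrm{i}}
\newcommand{\Lap}{\Delta}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[An energy inequality for Pooley's model]{On an energy inequality for Pooley's model of the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pooley's theorem that the system
\[
\p_tw+(\PP w\cdot\nabla)w+\frac12\nabla|w|^2-\Lap w=0,
\]
a model for the Navier--Stokes equations in magnetization variables, is globally well-posed in $\dot H^{1/2}$ on the 3-dimensional torus.

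The main observation is that $W=\e^{|w|^2/2}w$ satisfies the energy inequality
\[
\frac{\d}{\d t}\|W\|_{L^2}^2+\frac12\|\nabla W\|_{L^2}^2\leq0.
\]
This bounds the nonlinear terms directly, over the whole lifespan of a solution. The rest of the proof is a single contraction argument.
\end{abstract}

\maketitle

\section{Introduction}
The velocity $u$ in the 3D Navier--Stokes equations
\[
\p_tu+(u\cdot\nabla)u-\Lap u+\nabla p=0,\qquad\nabla\cdot u=0,
\]
can be written, for smooth flows, as the Leray projection $u=\PP w$ of a magnetization variable $w$ that solves
\[
\p_tw+(\PP w\cdot\nabla)w+(\nabla\PP w)^\top w-\Lap w=0.
\]
By deleting the second projection, Pooley \cite{Pooley} obtained the model system
\begin{equation}\label{eqModel}
\p_tw+(\PP w\cdot\nabla)w+\frac12\nabla|w|^2-\Lap w=0
\end{equation}
on $\TT^3\coloneqq\RR^3/2\pi\ZZ^3$. Our purpose is to give a simpler proof of the main theorem of \cite{Pooley}, which reads as follows. Homogeneous spaces consist of functions with zero mean, and the definition of a weak solution is recalled in Section \ref{secGlobal}.

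\begin{theorem}\label{thmMain}
For every $w_0\in\dot H^{1/2}(\TT^3)$, the system \eqref{eqModel} has a global weak solution
\[
w\in C([0,\infty);\dot H^{1/2})\cap L^2(0,\infty;\dot H^{3/2})
\]
with $w(0)=w_0$, and only one in this class. For $t>0$ the solution is classical, with $w\in C^1((0,\infty);C(\TT^3))\cap C((0,\infty);C^2(\TT^3))$.
\end{theorem}

The usual $L^2$ energy estimate fails for \eqref{eqModel}, because $\nabla|w|^2$ is not orthogonal to $w$. Its substitute in \cite{Pooley} is a maximum principle in the style of Kiselev and Ladyzhenskaya \cite{KL}, as in the work of Pooley and Robinson \cite{PR} on the Burgers equations. That proof constructs local solutions twice by Galerkin approximation and compactness, first in $\dot H^1$ and then, with Calder\'on's splitting, in $\dot H^{1/2}$. It obtains classical solutions by a bootstrap to $\dot H^6$, converts the $L^\infty$ bound into an $\dot H^1$ bound by Gronwall's lemma, and proves uniqueness by a further energy estimate. The $\dot H^1$ bound grows exponentially in time, so it does not by itself give square integrability in $\dot H^{3/2}$ up to $t=\infty$.

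We know of no other proof of Theorem \ref{thmMain}. Bounds in $L^\infty$ are also the basis of the global results of Goldys and Neklyudov \cite{GN} for mild solutions of the periodic Burgers equations, and of Larios \cite{Larios} for a rotational variant. For a different model, Grafke, Grauer and Sideris \cite{GGS} deduce global regularity from an integral estimate, in $L^4$.

In Section \ref{secEnergy} we show that \eqref{eqModel} does have an energy inequality, once $w$ is multiplied by $\e^{|w|^2/2}$. This bounds $w$ in $L^\infty_tL^6_x\cap L^2_t\dot H^1_x$, independently of the length of the time interval. H\"older's inequality then puts the nonlinear terms in $L^2_t\dot H^{-1/2}_x$, and the linear theory of the heat equation gives both continuation and integrability up to $t=\infty$. Section \ref{secGlobal} contains this deduction, together with one contraction argument that provides local existence, uniqueness and smoothness. We need no approximation or compactness, no separate $\dot H^1$ theory, no bootstrap, and neither the maximum principle nor Gronwall's lemma.

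The energy inequality appears to be new, but the techniques around it are not. Multipliers of the form $u\e^{\lambda u^2}$ are familiar from the work of Boccardo, Murat and Puel \cite{BMP} on equations with quadratic growth in the gradient. Lemma \ref{lemPoincare} is a relative of the nonlinear Poincar\'e inequality of Constantin, Glatt-Holtz and Vicol \cite[Proposition A.1]{CGV}, who also use the zero mean inside a double integral, and its pointwise step is a standard device for the $p$-Laplacian. The local theory is that of Fujita and Kato \cite{FK}, in the $L^4_t\dot H^1_x$ form presented in \cite[Chapter 5]{BCD}. We insert the analytic weight of Foias and Temam \cite{FT} into the contraction, an idea used by Lemari\'e-Rieusset \cite{LR}. Everything that we need from these sources is proved below.

We normalise the measure on $\TT^3$ to have total mass one. For $f=\sum_{k\neq0}\hat f_k\e^{\irm k\cdot x}$ we write
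\[
\|f\|_s^2\coloneqq\sum_{k\neq0}|k|^{2s}|\hat f_k|^2,\qquad
\e^{\tau\Lambda}f\coloneqq\sum_{k\neq0}\e^{\tau|k|}\hat f_k\e^{\irm k\cdot x}.
\]
Thus $\|\cdot\|_s$ is the norm of $\dot H^s$, and $\|f\|_1^2\leq\|f\|_{1/2}\|f\|_{3/2}$ by the Cauchy--Schwarz inequality. The letter $c$ denotes an absolute constant. We quote three textbook inequalities for functions with zero mean (see \cite[Chapters 1 and 2]{RRS}):
\begin{equation}\label{eqStandard}
\|f\|_{L^6}\leq c\|f\|_1,\qquad
\|f\|_{-1/2}\leq c\|f\|_{L^{3/2}},\qquad
\|\PP f\|_{L^6}\leq c\|f\|_{L^6}.
\end{equation}
The second is the dual of the Sobolev embedding $\dot H^{1/2}\subset L^3$.

\section{An energy inequality for classical solutions}\label{secEnergy}
Given a vectorfield $w$, we set
\[
W\coloneqq\e^{|w|^2/2}w.
\]
When $w$ has zero mean, $W$ need not. Nevertheless, it satisfies a Poincar\'e inequality.

\begin{lemma}\label{lemPoincare}
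If $w\in C^1(\TT^3;\RR^3)$ has zero mean, then $\|W\|_{L^2}^2\leq4\|\nabla W\|_{L^2}^2$.
\end{lemma}
\begin{proof}
Write $a=w(x)$, $b=w(y)$, $\alpha=\e^{|a|^2/2}$ and $\beta=\e^{|b|^2/2}$. In the identity
\[
2(\alpha a-\beta b)=(\alpha+\beta)(a-b)+(\alpha-\beta)(a+b),
\]
the two summands have scalar product $(\alpha^2-\beta^2)(|a|^2-|b|^2)\geq0$. Hence
\[
4|W(x)-W(y)|^2\geq(\alpha^2+\beta^2)|a-b|^2.
\]
We integrate in $x$ and $y$, and use the symmetry between them. With $\overline W$ denoting the mean of $W$, this gives
\[
8\|W-\overline W\|_{L^2}^2\geq2\iint\e^{|w(x)|^2}|w(x)-w(y)|^2\,\d y\,\d x\geq2\|W\|_{L^2}^2,
\]
because $\int w(x)\cdot w(y)\,\d y=0$. Finally, $\|W-\overline W\|_{L^2}\leq\|\nabla W\|_{L^2}$ by Parseval's identity.
\end{proof}

We say that $w$ is \emph{smooth} on a time interval $I$ if $w\in C^1(I;\dot H^m)$ for every $m$. In particular, such a function has zero mean at each time.

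\begin{proposition}\label{propEnergy}
A smooth solution of \eqref{eqModel} satisfies
\begin{equation}\label{eqEnergy}
\frac{\d}{\d t}\|W\|_{L^2}^2+\frac12\|\nabla W\|_{L^2}^2\leq0.
\end{equation}
Consequently, if it is smooth on $[\varepsilon,t]$, then
\begin{equation}\label{eqBound}
\|w(t)\|_{L^6}^6+\int_\varepsilon^t\|w(s)\|_1^2\,\d s\leq2\|W(\varepsilon)\|_{L^2}^2.
\end{equation}
\end{proposition}
\begin{proof}
Let $\rho\coloneqq|w|^2$. Since $\p_jW=\e^{\rho/2}(\p_jw+\frac12w\,\p_j\rho)$ and $w\cdot\p_jw=\frac12\p_j\rho$, we have
\begin{equation}\label{eqW}
|W|^2=\rho\e^\rho,\qquad
|\nabla W|^2=\e^\rho\left(|\nabla w|^2+\tfrac14(2+\rho)|\nabla\rho|^2\right).
\end{equation}
The scalar product of \eqref{eqModel} with $2w$ is
\[
\p_t\rho+(\PP w+w)\cdot\nabla\rho-\Lap\rho+2|\nabla w|^2=0.
\]
We multiply this by $(1+\rho)\e^\rho$, the derivative of $\rho\e^\rho$, and integrate by parts. The term in $\PP w$ vanishes because $\nabla\cdot\PP w=0$, which leaves
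\[
\frac{\d}{\d t}\int\rho\e^\rho+\int\e^\rho\left(2(1+\rho)|\nabla w|^2+(2+\rho)|\nabla\rho|^2\right)=\int\rho\e^\rho\,\nabla\cdot w.
\]
Now $\nabla\cdot w\leq\sqrt3|\nabla w|\leq2|\nabla w|^2+\frac38$. Cancelling $2\int\rho\e^\rho|\nabla w|^2$ from both sides, and using \eqref{eqW} and then Lemma \ref{lemPoincare}, we obtain
\[
\frac{\d}{\d t}\|W\|_{L^2}^2+2\|\nabla W\|_{L^2}^2\leq\frac38\|W\|_{L^2}^2\leq\frac32\|\nabla W\|_{L^2}^2.
\]
This is \eqref{eqEnergy}. Integration in time gives \eqref{eqBound}, since $|w|^6\leq2|W|^2$ and $|\nabla w|\leq|\nabla W|$ by \eqref{eqW}.
\end{proof}

\section{Global well-posedness for the model}\label{secGlobal}
The nonlinear terms in \eqref{eqModel} sum to $B(w,w)$, where
\begin{equation}\label{eqB}
B(v,w)\coloneqq\sum_{j=1}^3\p_j\big((\PP v)_jw\big)+\frac12\nabla(v\cdot w).
\end{equation}
Note that $B(v,w)$ has zero mean. As in \cite{Pooley}, a \emph{weak solution} on $[0,T)$ with data $w_0$ is a function $w\in L^\infty(0,T;L^2)\cap L^2(0,T;\dot H^1)$ such that
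\[
(w(t),\phi(t))+\int_0^t\big[(B(w,w),\phi)+(\nabla w,\nabla\phi)-(w,\p_t\phi)\big]\,\d s=(w_0,\phi(0))
\]
for all $t\in[0,T)$ and $\phi\in C_c^\infty([0,T)\times\TT^3)$. Here $(\cdot,\cdot)$ is the $L^2$ pairing, and $B(w,w)\in L^1(0,T;L^{3/2})$. Testing against single Fourier modes, and conversely expanding $\phi$ in a Fourier series, we see that this identity is equivalent to Duhamel's formula
\begin{equation}\label{eqDuhamel}
w(t)=\e^{t\Lap}w_0-\int_0^t\e^{(t-s)\Lap}B(w,w)(s)\,\d s,\qquad0\leq t<T,
\end{equation}
understood mode by mode.

Theorem \ref{thmMain} will follow from Proposition \ref{propEnergy} and the following local result.

\begin{theorem}\label{thmLocal}
\textup{(i)} Two weak solutions in $L^4(0,T;\dot H^1)$ with the same data $w_0\in\dot H^{1/2}$ coincide.

\textup{(ii)} For each $a\in\dot H^{1/2}$ there exist $r,T>0$ such that, for all data $w_0$ with $\|w_0-a\|_{1/2}\leq r$, there is a weak solution in $L^4(0,T;\dot H^1)$ that is smooth on $(0,T)$.
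\end{theorem}

\subsection{Proof of Theorem \ref{thmLocal}}
We need one linear and one bilinear estimate. For $\sigma\in\{0,\frac12\}$ and a time-dependent function $f$, write $f^\sigma(t)\coloneqq\e^{\sigma t\Lambda}f(t)$. The choice $\sigma=0$ will give uniqueness, and $\sigma=\frac12$ will give a smooth solution.

\begin{lemma}\label{lemHeat}
Let $0<T\leq\infty$, $z_0\in\dot H^{1/2}$ and $f^\sigma\in L^2(0,T;\dot H^{-1/2})$, and set
\[
z(t)\coloneqq\e^{t\Lap}z_0+\int_0^t\e^{(t-s)\Lap}f(s)\,\d s.
\]
Then $z^\sigma$ is continuous into $\dot H^{1/2}$ at every finite $t\in[0,T]$. Its norms in $L^\infty(0,T;\dot H^{1/2})$, $L^2(0,T;\dot H^{3/2})$ and $L^4(0,T;\dot H^1)$ are each at most
\[
2\|z_0\|_{1/2}+2\|f^\sigma\|_{L^2(0,T;\dot H^{-1/2})}.
\]
\end{lemma}
\begin{proof}
The Fourier coefficients $Z_k$ of $z^\sigma$ and $F_k$ of $f^\sigma$ satisfy $Z_k'+(|k|^2-\sigma|k|)Z_k=F_k$. As $|k|\geq1$, we have $|k|^2-\sigma|k|\geq\frac12|k|^2$, so
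\[
\frac{\d}{\d t}|Z_k|^2+|k|^2|Z_k|^2\leq2|F_k||Z_k|\leq\frac12|k|^2|Z_k|^2+2|k|^{-2}|F_k|^2.
\]
Therefore
\[
|k||Z_k(t)|^2+\frac12\int_0^t|k|^3|Z_k|^2\,\d s\leq|k||Z_k(0)|^2+2\int_0^T|k|^{-1}|F_k|^2\,\d s.
\]
The right-hand side is independent of $t$ and summable in $k$. Hence the Fourier series of $z^\sigma$ converges in $\dot H^{1/2}$ uniformly in $t$, which proves continuity. Summing over $k$ gives the first two bounds, and the third follows from $\|\cdot\|_1^4\leq\|\cdot\|_{1/2}^2\|\cdot\|_{3/2}^2$.
\end{proof}

\begin{lemma}\label{lemBilinear}
There is an absolute constant $c_0>0$ such that, for all $\tau\geq0$,
\[
\|\e^{\tau\Lambda}B(v,w)\|_{-1/2}\leq c_0\|\e^{\tau\Lambda}v\|_1\|\e^{\tau\Lambda}w\|_1.
\]
\end{lemma}
\begin{proof}
Let $f$ and $g$ be the scalar functions with Fourier coefficients $\e^{\tau|k|}|\hat v_k|$ and $\e^{\tau|k|}|\hat w_k|$. On each Fourier coefficient $\PP$ acts as an orthogonal projection. So by \eqref{eqB}, the $k$th coefficient of $\e^{\tau\Lambda}B(v,w)$ has modulus at most
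\[
\frac32|k|\sum_{l+m=k}\e^{\tau|l+m|}|\hat v_l||\hat w_m|\leq\frac32|k|\sum_{l+m=k}\hat f_l\hat g_m=\frac32|k|\widehat{(fg)}_k.
\]
By \eqref{eqStandard} and H\"older's inequality, it follows that
\[
\|\e^{\tau\Lambda}B(v,w)\|_{-1/2}\leq\frac32\|\nabla(fg)\|_{-1/2}\leq c\|f\nabla g+g\nabla f\|_{L^{3/2}}\leq c_0\|f\|_1\|g\|_1.\qedhere
\]
\end{proof}

Let $X=X^\sigma_T$ be the Banach space with norm $\|w\|_X\coloneqq\|w^\sigma\|_{L^4(0,T;\dot H^1)}$, and let $\Phi(w)$ be the right-hand side of \eqref{eqDuhamel}. Since $B(v,v)-B(w,w)=B(v,v-w)+B(v-w,w)$, the two lemmas give
\begin{equation}\label{eqContraction}
\|\Phi(v)-\Phi(w)\|_X\leq2c_0(\|v\|_X+\|w\|_X)\|v-w\|_X.
\end{equation}
Thus, for either $\sigma$ and any $T$, the map $\Phi$ has Lipschitz constant at most $\frac12$ on the ball $\|w\|_X\leq R\coloneqq1/(8c_0)$.

To prove (i), take $\sigma=0$. Both solutions are continuous into $\dot H^{1/2}$, by the two lemmas. If they are different, let $t_0\in[0,T)$ be the last time up to which they agree, and take $t_0$ as the initial time. On a short enough interval both are fixed points of $\Phi$ in the ball. They therefore agree beyond $t_0$, a contradiction.

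To prove (ii), take $\sigma=\frac12$ and $r=R/4$. By Lemma \ref{lemHeat} we have $\e^{t\Lap}a\in X^{1/2}_\infty$, so $\|\e^{t\Lap}a\|_X\leq R/4$ for some small $T>0$. If $\|w_0-a\|_{1/2}\leq r$ and $\|w\|_X\leq R$, then Lemma \ref{lemHeat} and \eqref{eqContraction} give
\[
\|\Phi(w)\|_X\leq\|\e^{t\Lap}a\|_X+\|\e^{t\Lap}(w_0-a)\|_X+\|\Phi(w)-\Phi(0)\|_X\leq\frac R4+\frac R2+\frac R4.
\]
Hence $\Phi$ is a contraction of the ball into itself, and it has a fixed point $w$. By Lemma \ref{lemHeat}, $\e^{t\Lambda/2}w\in C([0,T];\dot H^{1/2})$. In particular $w$ is a weak solution, and its Fourier coefficients are continuous in time and bounded by a fixed multiple of $\e^{-t|k|/2}$. It follows that $w\in C((0,T);\dot H^m)$ for every $m$. The same is then true of $\p_tw=\Lap w-B(w,w)$, so $w$ is smooth on $(0,T)$.\qed

\subsection{Proof of Theorem \ref{thmMain}}
On bounded time intervals, the class in Theorem \ref{thmMain} is contained in $L^4(0,T;\dot H^1)$. Uniqueness therefore follows from Theorem \ref{thmLocal}(i).

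Let $T^*$ be the supremum of those $T$ for which there is a weak solution in $L^4(0,T;\dot H^1)$ that has data $w_0$ and is smooth on $(0,T)$. By Theorem \ref{thmLocal} we have $0<T^*\leq\infty$, and these solutions are restrictions of a single function $w$ on $[0,T^*)$.

Fix $\varepsilon\in(0,T^*)$. Since $|B(w,w)|\leq(|\PP w|+|w|)|\nabla w|$, H\"older's inequality and \eqref{eqStandard} give
\[
\|B(w,w)\|_{-1/2}\leq c\|B(w,w)\|_{L^{3/2}}\leq c\|w\|_{L^6}\|w\|_1.
\]
By \eqref{eqBound}, the right-hand side belongs to $L^2(\varepsilon,T^*)$. It also belongs to $L^2(0,\varepsilon)$, being at most $c\|w\|_1^2$. Thus $B(w,w)\in L^2(0,T^*;\dot H^{-1/2})$. Applying Lemma \ref{lemHeat} to \eqref{eqDuhamel} with $\sigma=0$, we find that $w$ is bounded in $\dot H^{1/2}$ and
\begin{equation}\label{eqClass}
w\in C([0,T^*);\dot H^{1/2})\cap L^2(0,T^*;\dot H^{3/2}),\qquad w(0)=w_0.
\end{equation}

Suppose that $T^*<\infty$. The same lemma shows that $w(t)$ has a limit $a$ in $\dot H^{1/2}$ as $t\uparrow T^*$. Take $r$ and $T$ from Theorem \ref{thmLocal}(ii), and choose $t_0\in(0,T^*)$ with $\|w(t_0)-a\|_{1/2}\leq r$ and $t_0+T>T^*$. The local solution that starts from $w(t_0)$ at time $t_0$ is smooth on $(t_0,t_0+T)$, and it agrees with $w$ on $[t_0,T^*)$ by uniqueness. It therefore extends $w$ to $[0,t_0+T)$, contrary to the definition of $T^*$.

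Hence $T^*=\infty$. By \eqref{eqClass}, $w$ is a global weak solution in the required class. It is smooth on $(0,\infty)$, so it is classical there and lies in $C^1((0,\infty);C^2(\TT^3))$.\qed

\section{Conclusions}
We have derived Theorem \ref{thmMain} from the monotonicity of $\int|w|^2\e^{|w|^2}$. The reason for an exponential is as follows. For any function $F$, the nonlinear terms contribute $\int F(|w|^2)\nabla\cdot w$ to the derivative of $\int F(|w|^2)$, while the dissipation includes $2\int F'(|w|^2)|\nabla w|^2$. If $0\leq F\leq F'$, the dissipation absorbs this contribution up to a multiple of $\int F(|w|^2)$ itself, however large the solution is. For $F(\rho)=\rho\e^\rho$, Lemma \ref{lemPoincare} absorbs the remainder as well. Together with \eqref{eqEnergy}, that lemma also gives decay at a rate that does not depend on the data:
\[
\|w(t)\|_{L^2}^2\leq\|W(t)\|_{L^2}^2\leq\e^{-(t-\varepsilon)/8}\|W(\varepsilon)\|_{L^2}^2,\qquad t\geq\varepsilon>0.
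\]

Finally, the boundedness of $\PP$ on $L^6$ was only a convenience. To avoid it, one can integrate by parts as in \cite{Pooley}, to get
\[
((\PP w\cdot\nabla)w,\Lap w)=\sum_{j=1}^3((\PP\p_jw\cdot\nabla)\p_jw,w).
\]
This yields $|(B(w,w),\Lap w)|\leq c\|w\|_{L^6}\|w\|_{3/2}\|w\|_2$, and hence $\frac{\d}{\d t}\|w\|_1^2\leq c\|w\|_{L^6}^4\|w\|_1^2$ by interpolation and Young's inequality. The right-hand side is integrable on $(\varepsilon,T^*)$ by \eqref{eqBound}, so $\|w\|_1$ is both bounded and square integrable there. Lemma \ref{lemBilinear} then gives $B(w,w)\in L^2(0,T^*;\dot H^{-1/2})$, as before.

\end{document}
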